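# SKT solvable Lie algebras with complex nilradical, and generalized Kähler solvmanifolds with nilradical of arbitrary step

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe all SKT structures on solvable Lie algebras whose complex structure preserves the nilradical, in every dimension and codimension. We show that a generalized Kähler structure on a solvable Lie algebra is flat Kähler as soon as one of its complex structures preserves the nilradical. Without this hypothesis there is no bound on the nilpotency step: for every $m$ we construct a compact generalized Kähler solvmanifold whose nilradical is exactly $m$-step nilpotent and has codimension $m$. This answers a question of Brienza and Fino in the negative, already in codimension two.

## 1. Introduction

For a Hermitian structure $(J,g)$ put
$$\omega=g(J\cdot,\cdot),\qquad c=d\omega(J\cdot,J\cdot,J\cdot)=i(\partial-\bar\partial)\omega .$$
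The structure is *SKT* if $dc=0$. A *generalized Kähler* structure is a pair of SKT structures $(J_\pm,g)$ with $c_+=-c_-$. A solvable Lie algebra is of *rigid type* if every $\operatorname{ad}X$ has purely imaginary spectrum. The nilradical is denoted by $\mathfrak n$.

### Previous results

A nilpotent SKT Lie algebra has $J$-invariant centre (Enrietti–Fino–Vezzoni [EFV]) and is at most 2-step nilpotent (Arroyo–Nicolini [AN]). A nilpotent generalized Kähler Lie algebra is abelian (Cavalcanti [Ca]).

Brienza and Fino [BF] proved the following for solvable $\mathfrak g$ with $\mathfrak n$ of codimension two.

* If $\mathfrak g$ is SKT and $J\mathfrak n=\mathfrak n$, then $\mathfrak g$ is Chern–Ricci flat, $\mathfrak n$ is at most 2-step, and $\mathfrak g$ acts unitarily on the centre of $\mathfrak n$ (Theorem 2.1). These conditions are necessary. A characterization is given when $\mathfrak n$ is abelian.
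* A generalized Kähler structure is Kähler if both $J_\pm$ preserve $\mathfrak n$, or if one does and $\mathfrak n$ is abelian (Theorem 2.4, Proposition 3.2).
* The unimodular six-dimensional SKT examples are classified (Theorem 4.1).

For two-step solvable algebras there are structure theorems of Freibert–Swann [FS] and Fusi–Gentili [FG]. The latter also obtain spectral restrictions on Chern–Ricci flat SKT algebras under additional assumptions. The coexistence of balanced and SKT metrics, also studied in [BF], has been settled for compact quotients of Lie groups by Kwong [Kw], and we do not discuss it.

The compact generalized Kähler solvmanifolds in [FT, FP, BF] all have abelian nilradical. The introduction of [BF] states as an open question whether this is always so, and the non-abelian example given in that paper is not unimodular. I know of no earlier answer.

### New results

Let $(\mathfrak g_0,[\,,]_0)$ be a Lie algebra and $\theta:\mathfrak g_0\to\operatorname{Der}(\mathfrak g_0)$ a linear map such that
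$$[\theta(X),\theta(Y)]=0,\qquad \theta([X,Y]_0)=0,\qquad \theta(\theta(X)Y)=0. \tag{1}$$
The graph of $\theta$ is then a subalgebra of $\mathfrak g_0\rtimes\theta(\mathfrak g_0)$. Hence
$$[X,Y]=[X,Y]_0+\theta(X)Y-\theta(Y)X \tag{2}$$
is a Lie bracket. For skew-symmetric $\theta(X)$ this is a normal modification in the sense of Gordon–Wilson [GW].

**Theorem A.** *Let $(\mathfrak g,J,g)$ be a Hermitian solvable Lie algebra, with nilradical $\mathfrak n$ of any codimension. The following are equivalent.*

**(a)** *$J\mathfrak n=\mathfrak n$ and $g$ is SKT.*

**(b)** *On the same vector space, with the same $J$, there are a nilpotent SKT Lie algebra $(\mathfrak g_0,J,g_0)$, a linear map $\theta:\mathfrak g_0\to\operatorname{Der}(\mathfrak g_0)\cap\mathfrak u(J,g_0)$ satisfying (1) and having $J$-invariant kernel, and a real 1-form $\alpha$, such that the bracket of $\mathfrak g$ is (2) and*
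$$\omega=\omega_0+(d\alpha)^{1,1}.$$

*In this case $\mathfrak n=\ker\theta$, and $\mathfrak g$ is of rigid type, unimodular and Chern–Ricci flat. Moreover $k=\operatorname{codim}\mathfrak n$ satisfies $3k\le\dim\mathfrak g$, with equality only for $\mathfrak g\cong\mathfrak e(2)^k$.*

This replaces the necessary conditions of [BF, Theorem 2.1] by a necessary and sufficient one, removes the codimension hypothesis, and describes all the metrics. It reduces the classification to that of nilpotent SKT algebras and their unitary derivations. The case $\dim\mathfrak g=6$, $k=2$ is the $J$-invariant half of [BF, Theorem 4.1].

**Theorem B.** *Every generalized Kähler structure on a solvable Lie algebra of rigid type is Kähler and flat. In particular, this holds on any solvable Lie algebra if at least one of $J_\pm$ preserves the nilradical.*

**Theorem C.** *For every $m\ge1$ there is a simply connected solvable Lie group $G$ of dimension $2m(m+1)$, with a cocompact lattice $\Gamma$ and a left-invariant generalized Kähler structure, such that:*

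1. *the nilradical has codimension $m$ and is exactly $m$-step nilpotent;*
2. *$G$ has derived length $\lfloor\log_2m\rfloor+2$;*
3. *$\Gamma\backslash G$ admits no Kähler structure;*
4. *for $m\ge2$, no finite cover of $\Gamma\backslash G$ is homotopy equivalent to a solvmanifold with abelian nilradical.*

The case $m=1$ is an Inoue surface. The case $m=2$ answers the question of [BF] in dimension 12. The whole family shows that the 2-step bound of [AN] and [BF] has no analogue for nilradicals of compact SKT solvmanifolds. We do not classify the case $J\mathfrak n\ne\mathfrak n$.

## 2. Proof of Theorem A

On a Lie algebra,
$$c(X,Y,Z)=-g([JX,JY],Z)-g([JY,JZ],X)-g([JZ,JX],Y), \tag{3}$$
$$dc(X_1,\dots,X_4)=\sum_{i<j}(-1)^{i+j}c([X_i,X_j],\dots,\widehat{X_i},\dots,\widehat{X_j},\dots). \tag{4}$$
An endomorphism $A$ acts on forms as the derivation with $A\cdot\phi=-\phi\circ A$ on 1-forms. We write $A=A'+A''$ for its $J$-linear and $J$-antilinear parts. Integrability of $J$ means that $\operatorname{ad}(JX)-J\operatorname{ad}X$ commutes with $J$ for all $X$.

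**Lemma 1.** *Suppose two brackets are related by (1) and (2), and every $\theta(X)$ commutes with $J$. Then $J$ is integrable for one if and only if it is for the other. A Hermitian metric for which all $\theta(X)$ are skew is SKT for one if and only if it is for the other.*

*Proof.* For $X,Y$ of type $(1,0)$, the vector $\theta(X)Y-\theta(Y)X$ has type $(1,0)$. This gives the first claim.

Write $\theta=\sum\phi_j\otimes D_j$, with $(D_j)$ a basis of the image of $\theta$. The differentials satisfy $d=d_0+\sum\phi_j\wedge D_j\cdot$, as one checks on 1-forms. So they agree on forms killed by all $D_j$. The fundamental form is such a form, and hence so is the torsion form. ∎

The next lemma is a classical trace argument from homogeneous Kähler geometry.

**Lemma 2.** *Let $\sigma$ be the fundamental form of a Hermitian vector space. Let $A,B$ be commuting endomorphisms with $A\cdot\sigma=B\cdot\sigma=0$, such that $B-JA$ commutes with $J$. Then $A$ and $B$ are skew-Hermitian.*

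*Proof.* Since $A,B\in\mathfrak{sp}(\sigma)$, the maps $A',B'$ are skew and $A'',B''$ are symmetric. Also $B''=JA''$. The $J$-linear part of $[A,B]=0$ reads $[A',B']=2J(A'')^2$. Multiply by $J$ and take traces. As $J[A',B']=[JA',B']$ is traceless, $\operatorname{tr}(A'')^2=0$. Hence $A''=B''=0$. ∎

### (a) implies (b)

The restriction of the structure to $\mathfrak n$ is SKT. By [EFV] and [AN], the centre $\mathfrak z$ of $\mathfrak n$ is $J$-invariant and contains $[\mathfrak n,\mathfrak n]$. Put $\mathfrak v=\mathfrak n/\mathfrak z$. Since $[\mathfrak g,\mathfrak g]\subset\mathfrak n$, the algebra $\mathfrak g$ acts on $\mathfrak z$ and on $\mathfrak v$ by commuting maps. For $X\in\mathfrak g$ write $A=\operatorname{ad}X$ and $B=\operatorname{ad}JX$.

**Step 1. The action on $\mathfrak z$ is unitary.** Restrict $A,B,\omega$ to $\mathfrak z$. By (3),
$$(\iota_Xc)|_{\mathfrak z}=B^t\cdot\omega,\qquad(\iota_{JX}c)|_{\mathfrak z}=-A^t\cdot\omega,\qquad(\iota_Yc)|_{\mathfrak z}=0\quad(Y\in\mathfrak n).$$
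By (4), the equation $dc(X,JX,\cdot,\cdot)=0$ on $\mathfrak z$ becomes
$$A\cdot(A^t\cdot\omega)+B\cdot(B^t\cdot\omega)=0.$$
Pairing with $\omega$ gives $|A^t\cdot\omega|^2+|B^t\cdot\omega|^2=0$. Since $\mathfrak{sp}(\omega)$ is closed under transposition, Lemma 2 shows that $A$ is skew-Hermitian on $\mathfrak z$. We have also proved
$$c(\mathfrak g,\mathfrak z,\mathfrak z)=0. \tag{5}$$

**Step 2. The action on $\mathfrak v$ is unitary for a suitable metric.** Assume $\mathfrak v\neq0$. Let $\beta:\Lambda^2\mathfrak v\to\mathfrak z$ be the bracket and put $\beta^J=\beta(J\cdot,J\cdot)$. For $Y,Y'\in\mathfrak n$ and $Z\in\mathfrak z$, formula (3) gives
$$c(Y,Y',Z)=-g(\beta^J(Y,Y'),Z).$$
Using (5), the equation $dc(X,Y,Y',Z)=0$ becomes
$$g\big(\beta^J(AY,Y')+\beta^J(Y,AY'),Z\big)+g\big(\beta^J(Y,Y'),AZ\big)=0.$$
As $A$ is skew on $\mathfrak z$, this says that $\beta^J$ is $\mathfrak g$-equivariant. So is $\beta$, by the Jacobi identity. Hence the $\mathfrak z$-valued $(1,1)$-form $\gamma=\frac12(\beta+\beta^J)$ is equivariant.

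Put $\Phi(Y)=\gamma(Y,JY)=[Y,JY]$. Since $\gamma$ has type $(1,1)$, we have $\gamma(A''Y,JY)+\gamma(Y,A''JY)=0$. Therefore
$$A\Phi(Y)=\gamma(A'Y,JY)+\gamma(Y,JA'Y),$$
which integrates to
$$e^{tA}\Phi(Y)=\Phi(e^{tA'}Y). \tag{6}$$

For $Y,W\in\mathfrak n$, the equation $dc(Y,JY,W,JW)=0$ is the familiar identity
$$2g(\Phi(Y),\Phi(W))=|[Y,W]|^2+|[JY,W]|^2+|[Y,JW]|^2+|[JY,JW]|^2 .$$
Thus the values of $\Phi$ have pairwise non-negative inner products, and $\Phi(Y)\ne0$ for $0\ne Y\in\mathfrak v$. So the convex hull of the compact set
$$\Sigma=\{\Phi(Y)/|\Phi(Y)|:\ 0\ne Y\in\mathfrak v\}$$
does not contain $0$. Let $\xi$ be the point of least norm in this hull. Then $g(\xi,s)\ge|\xi|^2>0$ for all $s\in\Sigma$. By (6), the isometries $e^{tA}$ of $\mathfrak z$ preserve $\Sigma$, so they fix $\xi$.

It follows that $\sigma=g(\gamma(\cdot,\cdot),\xi)$ is a positive $\mathfrak g$-invariant $(1,1)$-form on $\mathfrak v$. By Lemma 2, $\mathfrak g$ acts on $(\mathfrak v,J,\sigma)$ by skew-Hermitian maps.

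Now diagonalize the actions on $\mathfrak z$ and $\mathfrak v$. The action on $\mathfrak g/\mathfrak n$ is trivial. We obtain:

> **(F)** There are $J$-invariant ideals $0=\mathfrak f_0\subset\mathfrak f_1\subset\dots\subset\mathfrak f_n=\mathfrak g$, with $\dim\mathfrak f_j=2j$, and real 1-forms $\lambda_j$, such that $\operatorname{ad}X$ acts on $\mathfrak f_j/\mathfrak f_{j-1}$ as $\lambda_j(X)J$.

The forms $\lambda_j$ vanish on $[\mathfrak g,\mathfrak g]$.

**Step 3. Property (F) yields a $J$-invariant Cartan subalgebra.** We use induction on the dimension. Put $\mathfrak f=\mathfrak f_1$ and $\lambda=\lambda_1$. Let $\mathfrak b/\mathfrak f$ be a $J$-invariant Cartan subalgebra of $\mathfrak g/\mathfrak f$. Every Cartan subalgebra of $\mathfrak b$ is one of $\mathfrak g$ [Hu, §15.4]. If $\lambda|_{\mathfrak b}=0$, then $\mathfrak b$ is nilpotent and we are done.

Otherwise choose $X_0\in\mathfrak b$ with $\lambda(X_0)\neq0$. Then $\operatorname{ad}X_0$ is invertible on $\mathfrak f$ and nilpotent on $\mathfrak b/\mathfrak f$. Its generalized kernel in $\mathfrak b$ is therefore a subalgebra complementary to $\mathfrak f$. Identify $(\mathfrak f,J)$ with $\mathbb C$. The projection $\phi:\mathfrak b\to\mathbb C$ along this subalgebra is the identity on $\mathfrak f$ and satisfies
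$$\phi([X,Y])=i\lambda(X)\phi(Y)-i\lambda(Y)\phi(X). \tag{7}$$
Both properties survive the addition of a complex multiple of $\lambda$ to $\phi$, because $\lambda$ vanishes on $[\mathfrak b,\mathfrak b]\supset\mathfrak f$.

Extend $\phi$ and $\lambda$ complex linearly. As $\lambda$ is real, there is $W\in\mathfrak b^{0,1}$ with $\lambda(W)\neq0$. We may thus arrange $\phi(W)=0$. Then (7) gives
$$\phi\circ\operatorname{ad}W=i\lambda(W)\phi.$$
But $\phi$ vanishes on $\mathfrak f^{0,1}$, and $\operatorname{ad}W$ is nilpotent on $\mathfrak b^{0,1}/\mathfrak f^{0,1}$. Hence $\phi$ vanishes on $\mathfrak b^{0,1}$, which means that $\phi:\mathfrak b\to\mathbb C$ is $J$-linear.

Its kernel $\mathfrak c$ is a $J$-invariant subalgebra complementary to $\mathfrak f$. It is nilpotent, and it is self-normalizing in $\mathfrak b$ because $\lambda|_{\mathfrak c}\ne0$. So it is a Cartan subalgebra.

**Step 4. The nilpotent bracket.** Let $\mathfrak g_{\mathbb C}=\bigoplus R_\mu$ be the decomposition into generalized root spaces of $\mathfrak c$, with $R_0=\mathfrak c_{\mathbb C}$. By (F), the roots are the forms $\pm i\lambda_j|_{\mathfrak c}$. Being imaginary on $\mathfrak c$, they are determined by their restrictions to $\mathfrak c^{1,0}$.

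For generic $W\in\mathfrak c^{1,0}$, the $R_\mu$ are therefore the generalized eigenspaces of $\operatorname{ad}W$. This map preserves $\mathfrak g^{1,0}$. So $\mathfrak g^{1,0}$ is the sum of its intersections with the $R_\mu$, and by conjugation so is $\mathfrak g^{0,1}$. Thus $JR_\mu=R_\mu$.

For $X\in\mathfrak g$ with component $X_{\mathfrak c}$ in $\mathfrak c$, let $\theta(X)$ be the semisimple part of $\operatorname{ad}X_{\mathfrak c}$. It acts on $R_\mu$ as the scalar $\mu(X_{\mathfrak c})$. The maps $\theta(X)$ are commuting derivations of $\mathfrak g$, and they commute with $J$.

For $\mu\ne0$ we have $R_\mu\subset[\mathfrak g,\mathfrak g]_{\mathbb C}$. Hence $\theta(X)\mathfrak g\subset\mathfrak n$, and $\theta(X)$ acts on $\mathfrak f_j/\mathfrak f_{j-1}$ as $\lambda_j(X)J$. The nilradical is the set of ad-nilpotent elements, so $\ker\theta=\bigcap\ker\lambda_j=\mathfrak n$.

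Consequently $-\theta$ satisfies (1) for the bracket of $\mathfrak g$, and
$$[X,Y]_0=[X,Y]-\theta(X)Y+\theta(Y)X$$
is a Lie bracket. It defines Auslander's nilshadow $\mathfrak g_0$ of $\mathfrak g$. The maps $\theta(X)$ are derivations of $\mathfrak g_0$, and (1) and (2) hold.

The map $[X,\cdot]_0$ sends $\mathfrak g$ into $\mathfrak n$. On $\mathfrak n$ it equals $\operatorname{ad}X-\theta(X)$, which sends each $\mathfrak f_j$ into $\mathfrak f_{j-1}$. By Engel's theorem $\mathfrak g_0$ is nilpotent.

**Step 5. The metric.** The closure $T$ of $\exp\theta(\mathfrak g)$ is a compact torus of automorphisms of $(\mathfrak g,J)$. The $T$-average $\omega_0$ of $\omega$ is SKT on $\mathfrak g$. By Lemma 1 it is SKT on $\mathfrak g_0$.

Decompose the complex-valued forms on $\mathfrak g$ into $T$-weight spaces $\Lambda_\mu$, with $\mu\in i\mathfrak c^*$. These are double subcomplexes. We claim that $\Lambda_\mu$ is $\partial$-acyclic and $\bar\partial$-acyclic for $\mu\ne0$.

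Choose $W\in\mathfrak c^{1,0}$ with $\mu(W)\ne0$. The contraction $\iota_W$ preserves $\Lambda_\mu$, and $d\iota_W+\iota_Wd$ has the single eigenvalue $\mu(W)$ there. This operator is the sum of $\partial\iota_W+\iota_W\partial$, of bidegree $(0,0)$, and an operator of bidegree $(-1,1)$. Hence $\partial\iota_W+\iota_W\partial$ is invertible on $\Lambda_\mu$, which gives $\partial$-acyclicity. Conjugation gives the claim for $\bar\partial$.

Let $\eta$ be the component of $\omega$ in $\Lambda_\mu$, $\mu\ne0$. Since $\partial\bar\partial\eta=0$, we have $\bar\partial\eta=\partial\zeta$ with $\zeta\in\Lambda_\mu^{0,2}$. Then $\partial\bar\partial\zeta=0$. As $\partial$ is injective on $\Lambda^{0,3}_\mu$, we get $\bar\partial\zeta=0$, so $\zeta=\bar\partial a$ with $a\in\Lambda_\mu^{0,1}$. Now $\bar\partial(\eta+\partial a)=0$. Hence for some $a'\in\Lambda_\mu^{1,0}$,
$$\eta=\bar\partial a'-\partial a=(d(a'-a))^{1,1}.$$
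Summing over $\mu\neq0$ and taking real parts gives $\omega-\omega_0=(d\alpha)^{1,1}$. This proves (b).

### (b) implies (a), and the final assertions

By Lemma 1, $\omega_0$ is SKT on $\mathfrak g$. So is $\omega$, since $\partial\bar\partial(d\alpha)^{1,1}=0$.

The maps $\operatorname{ad}X$ and $[X,\cdot]_0+\theta(X)$ take values in $\ker\theta$ and agree on $\ker\theta$. So they have the same eigenvalues. Passing to the quotients of the lower central series of $\mathfrak g_0$ shows that these are the eigenvalues of the skew map $\theta(X)$. Hence $\mathfrak g$ is of rigid type, is unimodular, and has $\mathfrak n=\ker\theta$. This proves (a).

The Chern–Ricci form is the differential of the 1-form
$$X\mapsto\tfrac12\big(\operatorname{tr}(J\operatorname{ad}X)-\operatorname{tr}\operatorname{ad}JX\big)$$
(Vezzoni's formula; see [BF, §2]). By (F) this 1-form vanishes on $\mathfrak n\supset[\mathfrak g,\mathfrak g]$, so it is closed.

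Finally, $\theta(\mathfrak g)$ is a $k$-dimensional abelian algebra of skew maps with images in $\mathfrak n$. It acts faithfully on $\mathfrak n$, so $2k\le\dim\mathfrak n$.

If equality holds, the weights on $\mathfrak n_{\mathbb C}$ are $\pm\mu_1,\dots,\pm\mu_k$, with the $\mu_j$ linearly independent. The bracket $[\,,]_0$ is equivariant and takes values in $\mathfrak n$. It can therefore be non-zero only between the zero weight space and a one-dimensional weight space in $\mathfrak n_{\mathbb C}$. Nilpotency excludes this. So $\mathfrak g_0$ is abelian, and (2) gives $\mathfrak g\cong\mathfrak e(2)^k$. ∎

## 3. Proof of Theorem B

Let $\dim\mathfrak g=2n$ and $H=c_+$. The Bismut connections $\nabla^\pm=\nabla^{LC}\pm\frac12g^{-1}H$ preserve $g$ and $J_\pm$, and they satisfy
$$\nabla^+_XY-\nabla^-_YX=[X,Y]. \tag{8}$$
Let $\mathfrak q_\pm\subset\mathfrak g_{\mathbb C}$ be the $(1,0)$-subalgebras of $J_\pm$. Let $\mu_1,\dots,\mu_{2n}$ be the weights of the adjoint representation given by Lie's theorem. They are imaginary on $\mathfrak g$ and vanish on $[\mathfrak g,\mathfrak g]$.

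Let $X\in\mathfrak q_-$. Then $\nabla^-_YX\in\mathfrak q_-$ for all $Y$. By (8), $\nabla^+_X$ preserves $\mathfrak q_-$ and agrees with $\operatorname{ad}X$ on $\mathfrak g_{\mathbb C}/\mathfrak q_-$. The metric identifies $\mathfrak q_-$ with the dual of this quotient, and $\nabla^+_X$ is skew. So every eigenvalue of $\nabla_X^+$ has the form $\pm\mu_j(X)$.

Consider the linear form $\tau(X)=\operatorname{tr}(\nabla^+_X|_{\mathfrak q_+})$ on $\mathfrak g_{\mathbb C}$. At each point of $\mathfrak q_-$ it agrees with one of the finitely many sums of $n$ forms $\pm\mu_j$. A complex vector space is not a finite union of proper subspaces. So $\tau$ agrees on all of $\mathfrak q_-$ with a single such sum $\nu$. Both $\tau$ and $\nu$ are imaginary on $\mathfrak g$, so $\tau=\nu$ everywhere. Therefore
$$\operatorname{tr}\big(R^+(X,Y)|_{\mathfrak q_+}\big)=-\tau([X,Y])=0 .$$
That is, the Bismut–Ricci form of $(J_+,g)$ vanishes.

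An SKT metric with vanishing Bismut–Ricci form satisfies
$$\operatorname{Ric}-\tfrac14H^2+\tfrac12\mathcal L_{\vartheta^\sharp}g=0,$$
where $\vartheta$ is the Lee form and $H^2(X,Y)=\sum_{i,j} H(X,e_i,e_j)H(Y,e_i,e_j)$ in an orthonormal frame ([IP]; [GS, Chapter 8]). As $\mathfrak g$ is unimodular, the left-invariant field $\vartheta^\sharp$ has zero divergence. Taking the trace gives $\operatorname{scal}=\frac14\operatorname{tr}H^2\ge0$.

A left-invariant metric on a solvable group is either flat or has negative scalar curvature [Mi, Theorem 3.1]. So $g$ is flat and $H=0$. The second sentence of the theorem follows from Theorem A. ∎

## 4. Proof of Theorem C

We first construct a generalized Kähler structure on the product of a bounded symmetric domain and a vector space. We then show that a transitive solvable group has a nilradical with a cyclic symmetry after complexification. This symmetry produces the lattice.

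### 4.1. A construction of generalized Kähler structures

The following is an application of Gualtieri's description of generalized Kähler structures by involutive subbundles [Gu, Chapter 6]. We include the full argument.

**Proposition 3.** *Let $(D,g_D)$ be Kähler for each of two complex structures $I_\pm$. Let $E$ be a real vector space with a symmetric form $\langle\,,\rangle$ of split signature, let $L\subset E$ be maximal isotropic, and put $V=E/L$.*

*Suppose that for each $p\in D$ we have an orthogonal decomposition $E=E_+(p)\oplus E_-(p)$ into a positive and a negative definite subspace, and isotropic subspaces $\ell_\pm(p)$ with $E_\pm(p)_{\mathbb C}=\ell_\pm(p)\oplus\overline{\ell_\pm(p)}$. Assume that, for each sign:*

1. *$\ell_\pm$ is an $I_\pm$-holomorphic subbundle of $D\times E_{\mathbb C}$;*
2. *$\langle ds,s'\rangle=0$ for all local sections $s,s'$ of $\ell_\pm$.*

*Then $M=D\times V$ has a generalized Kähler structure invariant under the translations of $V$. It is also invariant under each pair $(f,a)$, where $f$ is an isometry of $D$ preserving $I_\pm$, and $a\in O(E)$ satisfies $aL=L$ and $a\,\ell_\pm(p)=\ell_\pm(f(p))$.*

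*Proof.* The projections $E_\pm(p)\to V$ are isomorphisms. Let $g_p$ be the metric on $V$ transported from $E_+(p)$. Let $j_\pm(p)$ be the complex structure on $V$ whose $(0,1)$-space is the image of $\ell_\pm(p)$. Put
$$g=g_D\oplus g_p,\qquad J_\pm=I_\pm\oplus j_\pm(p).$$
These tensors have the stated invariance by construction.

Choose an isotropic complement of $L$. This identifies $E$ with $V\oplus V^*$, with $L=V^*$ and $\langle v+\xi,v+\xi\rangle=\xi(v)$. Then $E_+(p)$ is the graph of $b_p+g_p$ for some $b_p\in\Lambda^2V^*$. Its orthogonal complement $E_-(p)$ is the graph of $b_p-g_p$. Since $\ell_\pm$ are isotropic, both $J_\pm$ are $g$-orthogonal.

Regard $b$ as a 2-form on $M$, and consider the isotropic subbundles
$$\mathcal C_\pm=\{X+\iota_X(b\pm g):X\in T^{0,1}_\pm M\}=\{X+\iota_X(b\pm i\omega_\pm):X\in T^{0,1}_\pm M\}$$
of $(TM\oplus T^*M)_{\mathbb C}$. The Dorfman bracket
$$[X+\xi,Y+\eta]=[X,Y]+\mathcal L_X\eta-\iota_Yd\xi$$
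satisfies, for any 2-form $\Psi$,
$$[X+\iota_X\Psi,\,Y+\iota_Y\Psi]=[X,Y]+\iota_{[X,Y]}\Psi+\iota_Y\iota_Xd\Psi. \tag{9}$$

We claim that $\mathcal C_\pm$ is closed under this bracket. By isotropy it suffices to check this on a local frame. Use sections $e=X\pm\iota_Xg_D$, with $X$ a $(0,1)$-field on $(D,I_\pm)$, together with holomorphic sections $s$ of $\ell_\pm$. There are three cases.

* The bracket $[e,e']$ lies in $\mathcal C_\pm$ by (9), because $(D,g_D,I_\pm)$ is Kähler.
* The bracket $[e,s]$ is the derivative $X(s)$, which vanishes because $s$ is holomorphic.
* For $s=v+\xi$ and $s'=v'+\xi'$, whose coefficients depend only on $p$, we have $[s,s']=\xi'(dv)+(d\xi)(v')=2\langle ds,s'\rangle=0$. Here $dv$ and $d\xi$ are differentials of vector-valued functions on $D$.

This proves the claim.

By (9), $J_\pm$ is integrable and $d(b\pm i\omega_\pm)$ has no component of $J_\pm$-type $(1,2)$ or $(0,3)$. Thus $(db)^{0,3}=0$ and $(db)^{1,2}=\mp i\bar\partial\omega_\pm$. Since $b$ is real,
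$$db=\pm i(\partial-\bar\partial)\omega_\pm=\pm c_\pm .$$
So $c_+=-c_-$, and this form is closed. ∎

### 4.2. The homogeneous model

Put $N=2m+1$. Let $W=\mathbb C^N$ have basis $w_{-m},\dots,w_m$ and Hermitian form $h(w_i,w_j)=\delta_{i,-j}$. The $h$-adjoint of the matrix unit $e_{ij}$ is $e_{ij}^\dagger=e_{-j,-i}$. Write $W=W_0\oplus W_1$ for the spans of the basis vectors of even and of odd index. This sum is $h$-orthogonal.

For $\nu=0,1$, let $D_\nu$ be the set of maximal positive definite subspaces $P_\nu\subset W_\nu$. It is open in a Grassmannian and is the Hermitian symmetric space of $\mathrm U(W_\nu,h)$. Let $I_\nu$ be its complex structure, and fix an invariant Kähler metric. The orthogonal complement $Q_\nu$ of $P_\nu$ in $W_\nu$ is negative definite and depends antiholomorphically on $P_\nu$.

Put $D=D_0\times D_1$ and $I_\pm=I_0\oplus(\pm I_1)$. Then
$$F_+=P_0\oplus P_1,\qquad F_-=P_0\oplus Q_1$$
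are subbundles of $D\times W$, holomorphic for $I_+$ and $I_-$ respectively.

Call an endomorphism of $W$ *odd* if it maps $W_0$ to $W_1$ and $W_1$ to $W_0$. Let
$$E=\{X\text{ odd}:X^\dagger=-X\},\qquad\langle X,Y\rangle=\operatorname{tr}(XY).$$
Then $E_{\mathbb C}$ is the space of all odd endomorphisms, with conjugation $\overline X=-X^\dagger$. This conjugation preserves upper triangularity. The upper triangular elements of $E$ therefore form an isotropic subspace $L$ of half the dimension.

Define
$$\ell_\pm=\{X\in E_{\mathbb C}:XW\subset F_\pm,\ XF_\pm=0\}.$$
These are $I_\pm$-holomorphic subbundles. In block form,
$$\ell_+=\operatorname{Hom}(Q_1,P_0)\oplus\operatorname{Hom}(Q_0,P_1),\qquad
\ell_-=\operatorname{Hom}(P_1,P_0)\oplus\operatorname{Hom}(Q_0,Q_1).$$
Conjugation reverses the arrows, and the eight resulting blocks exhaust $E_{\mathbb C}$. The trace form pairs each block only with its reverse.

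Moreover $\langle X,\overline X\rangle=-\operatorname{tr}(XX^\dagger)$ is positive definite on $\ell_+$, whose blocks join subspaces of opposite sign. It is negative definite on $\ell_-$, whose blocks join subspaces of the same sign. So the real parts $E_\pm$ of $\ell_\pm\oplus\overline{\ell_\pm}$ are as in Proposition 3.

To check condition 2, let $s,s'$ be sections of $\ell_\pm$ and $f$ a section of $F_\pm$. From $sf=0$ we get $(ds)f=-s(df)$, which has values in $F_\pm$. So $ds\circ s'$ maps $W$ into $F_\pm$ and kills $F_\pm$. Its trace is therefore zero.

Let $\mathsf B$ be the group of upper triangular matrices in $\mathrm U(W_0,h)\times\mathrm U(W_1,h)$. It acts on $D$, and it acts on $E$ by conjugation, preserving $L$. Proposition 3 gives a generalized Kähler structure on $D\times V$ invariant under $\mathsf B\ltimes V$.

In each factor, $\mathsf B$ is the stabilizer of a maximal isotropic flag, that is, a minimal parabolic subgroup. By the Iwasawa decomposition it acts transitively on $D$. We have $\mathsf B=\mathsf T\ltimes\mathsf B_u$, with $\mathsf B_u$ unipotent and
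$$\mathsf T=\{\operatorname{diag}(t_i):t_{-i}\overline{t_i}=1\}\cong S^1\times(\mathbb C^*)^m .$$
Let $o\in D$ be the point where $P_0\oplus P_1$ is the $+1$-eigenspace of $w_i\mapsto w_{-i}$. Its stabilizer consists of the elements of $\mathsf B$ that are unitary for the standard inner product. These form the compact torus $\mathsf T_c=\{t\in\mathsf T:|t_i|=1\}$.

Put $\mathcal N=\mathsf B_u\ltimes V$, with Lie algebra $\mathfrak n$. We have shown:

> **(S)** If $\mathsf A\subset\mathsf T$ is a closed subgroup with $\mathsf T=\mathsf A\times\mathsf T_c$, then $G=\mathsf A\ltimes\mathcal N$ acts simply transitively on $D\times V$. Hence $G$ is simply connected and has a left-invariant generalized Kähler structure.

### 4.3. The cyclic symmetry

A basis of $\mathfrak n_{\mathbb C}$ consists of the $e_{ij}$ with $j-i$ even and positive, together with the classes modulo $L_{\mathbb C}$ of the $e_{ij}$ with $j-i$ odd and negative. Equivalently, $j-i$ equals $2k$ or $2k-N$ for some $k\in\{1,\dots,m\}$.

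For $a\in\mathbb Z/N$, let $i(a)\in\{-m,\dots,m\}$ be the representative of $2a$. As $N$ is odd, $a\mapsto i(a)$ is a bijection. Our basis is therefore
$$x_{a,k}=e_{i(a),\,i(a+k)},\qquad a\in\mathbb Z/N,\quad1\le k\le m .$$

**Lemma 4.** *With the convention $x_{a,k}=0$ for $k>m$,*
$$[x_{a,k},x_{b,l}]=\delta_{b,a+k}\,x_{a,k+l}-\delta_{a,b+l}\,x_{b,k+l},\qquad\overline{x_{a,k}}=-x_{-a-k,\,k}. \tag{10}$$

*Proof.* The bracket is the commutator for matrix multiplication with two changes: odd upper triangular matrices are set to zero, and so is the product of two odd matrices. It suffices to show that the product of $x_{a,k}=e_{ij}$ and $x_{a+k,l}=e_{jq}$ is $x_{a,k+l}$.

* If both factors are even, then $q-i=2(k+l)\le2m$. So $k+l\le m$ and the product is $x_{a,k+l}$.
* If exactly one is odd, then $q-i=2(k+l)-N$. The product survives exactly when this is negative, that is, when $k+l\le m$.
* If both are odd, the product is zero. Here $q-i=2(k+l)-2N\ge-2m$, so $k+l>m$ and $x_{a,k+l}=0$ too.

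The second formula is $\overline{e_{ij}}=-e_{-j,-i}$. ∎

Thus $x_{a,k}\mapsto x_{a+1,k}$ is an automorphism of $\mathfrak n_{\mathbb C}$, although it does not preserve $V_{\mathbb C}$.

For $t\in\mathsf T$ write $t(a)=t_{i(a)}$ and $u_a=t(a)/t(a+1)$. Then
$$t\cdot x_{a,k}=u_au_{a+1}\cdots u_{a+k-1}\,x_{a,k}. \tag{11}$$
The homomorphism
$$\operatorname{Log}:\mathsf T\to\mathbb R^m,\qquad t\mapsto(\log|u_0|,\dots,\log|u_{m-1}|)$$
is onto and has kernel $\mathsf T_c$.

### 4.4. The lattice

We use algebraic units, as for Inoue surfaces and Oeljeklaus–Toma manifolds [OT]. We combine them with a Galois twist of the rational structure, a device used for Anosov Lie algebras [De].

**The field.** Choose a prime $p\equiv1\pmod{4N}$. The class group of the order $\mathbb Z+p\mathbb Z[i]$ is
$$(\mathbb Z[i]/p)^*\big/\big((\mathbb Z/p)^*\langle i\rangle\big)\cong\mathbb F_p^*/\{\pm1\}.$$
It is cyclic of order divisible by $N$. It is the Galois group over $\mathbb Q(i)$ of the ring class field of this order. That field is Galois over $\mathbb Q$, and complex conjugation acts on the group by inversion [Co, §7 and Lemma 9.3].

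Let $K\subset\mathbb C$ be its subfield of degree $N$ over $\mathbb Q(i)$. Then
$$\operatorname{Gal}(K/\mathbb Q)=\langle r,\kappa\mid r^N=\kappa^2=1,\ \kappa r\kappa=r^{-1}\rangle,$$
where $\kappa$ is complex conjugation. The field $K_0=K\cap\mathbb R$ has degree $N$. Its embeddings are the restrictions of the $r^j$, and the conjugate of the embedding $r^j$ is $r^{-j}$. So $K_0$ has one real embedding and $m$ pairs of complex ones. Its group $\mathcal E$ of positive units is isomorphic to $\mathbb Z^m$.

**A lattice in $\mathcal N$.** On $\mathfrak n_K=\bigoplus Kx_{a,k}$ define
$$\tilde r(z\,x_{a,k})=r(z)\,x_{a+1,k},\qquad\tilde\kappa(z\,x_{a,k})=-\bar z\,x_{-a-k,k}.$$
By (10), these are semilinear Lie automorphisms, and $\tilde\kappa$ is the conjugation of $\mathfrak n_{\mathbb C}$. They satisfy $\tilde r^N=\tilde\kappa^2=1$ and $\tilde\kappa\tilde r\tilde\kappa=\tilde r^{-1}$.

By Galois descent, their common fixed set $\mathfrak n_{\mathbb Q}$ is a $\mathbb Q$-form of $\mathfrak n_K$. It lies in $\mathfrak n$, so it is a $\mathbb Q$-form of $\mathfrak n$. Hence
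$$\Lambda=\mathfrak n_{\mathbb Q}\cap\bigoplus\mathcal O_K\,x_{a,k}$$
is a full lattice in $\mathfrak n$, closed under brackets.

Let $q$ be a common denominator of the Baker–Campbell–Hausdorff coefficients of degree at most $m$. Then $\Gamma_{\mathcal N}=\exp(q\Lambda)$ is a subgroup of $\mathcal N$. It is discrete, and it is cocompact because its logarithm spans $\mathfrak n$.

**Units as elements of $\mathsf T$.** For $\varepsilon\in\mathcal E$ put $u_a=r^{a-m}(\varepsilon)$. Then
$$r(u_a)=u_{a+1},\qquad\overline{u_a}=u_{-a-1},\qquad\prod_au_a=1.$$
The last identity holds because the norm of $\varepsilon$ is $\pm1$ and is positive.

Define $t_\varepsilon(0)=1$ and $t_\varepsilon(a+1)=t_\varepsilon(a)/u_a$. This is consistent modulo $N$ by the third identity. By the second, $t_\varepsilon(-a)\overline{t_\varepsilon(a)}$ is independent of $a$, so it equals $1$. Thus $\varepsilon\mapsto t_\varepsilon$ is a homomorphism $\mathcal E\to\mathsf T$.

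The automorphism $t_\varepsilon$ commutes with $\tilde\kappa$, since it preserves $\mathfrak n$. By (11) and $r(u_a)=u_{a+1}$, it commutes with $\tilde r$. It multiplies each $x_{a,k}$ by a unit of $\mathcal O_K$. Hence it preserves $\Lambda$ and $\Gamma_{\mathcal N}$.

The embeddings $r^{-m},\dots,r^{-1}$ contain exactly one member of each complex conjugate pair. By Dirichlet's unit theorem, $\varepsilon\mapsto\operatorname{Log}t_\varepsilon$ maps $\mathcal E$ isomorphically onto a full lattice in $\mathbb R^m$.

Choose a basis $\varepsilon_1,\dots,\varepsilon_m$ of $\mathcal E$ and elements $\xi_j\in\operatorname{Lie}\mathsf T$ with $\exp\xi_j=t_{\varepsilon_j}$. Put
$$\mathsf A=\exp\big(\operatorname{span}_{\mathbb R}(\xi_1,\dots,\xi_m)\big).$$
Then $\operatorname{Log}:\mathsf A\to\mathbb R^m$ is an isomorphism, so (S) applies to $G=\mathsf A\ltimes\mathcal N$. The subgroup
$$\Gamma=\{t_\varepsilon:\varepsilon\in\mathcal E\}\ltimes\Gamma_{\mathcal N}$$
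is a cocompact lattice in $G$, and $\dim G=m+mN=2m(m+1)$.

### 4.5. The four assertions

**1.** By (10), $[x_{a,k},x_{a+k,l}]=x_{a,k+l}$. So the $j$-th term of the lower central series of $\mathfrak n_{\mathbb C}$ is spanned by the $x_{a,k}$ with $k\ge j$. Hence $\mathfrak n$ is exactly $m$-step nilpotent. Each non-zero element of $\operatorname{Lie}\mathsf A$ has an eigenvalue with non-zero real part on $\mathfrak n/[\mathfrak n,\mathfrak n]$, because $\operatorname{Log}$ is injective on $\mathsf A$. So $\mathfrak n$ is the nilradical, and it has codimension $m$.

**2.** For $\varepsilon\ne1$, no $u_a$ equals $1$. Thus $t_\varepsilon-1$ is invertible on $\mathfrak n/[\mathfrak n,\mathfrak n]$, and $[\mathfrak g,\mathfrak g]=\mathfrak n$. The $j$-th derived algebra of $\mathfrak n_{\mathbb C}$ is spanned by the $x_{a,k}$ with $k\ge2^j$. This gives the derived length.

**3 and 4.** A finite-index subgroup $\Gamma'\subset\Gamma$ contains some $t_\varepsilon\ne1$ and a lattice of $\mathcal N$. By the invertibility of $t_\varepsilon-1$, the commutators of $t_\varepsilon$ with this lattice span $\mathcal N/[\mathcal N,\mathcal N]$. Their logarithms therefore generate $\mathfrak n$. Hence $\Gamma'$ is not abelian, and for $m\ge2$ it is not metabelian.

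A compact Kähler solvmanifold is a finite quotient of a torus [Ha], which gives assertion 3. A simply connected solvable group with abelian nilradical is metabelian, and so are its lattices. This gives assertion 4. ∎

## 5. The case $m=2$ in structure equations

This section is not needed for the proofs. It gives a direct check that the twelve-dimensional algebra is generalized Kähler.

For $m=2$, the algebra $\mathfrak n_{\mathbb C}$ has one generator for each vertex of a pentagon and one commutator for each edge. After rescaling, $\mathfrak g$ has a coframe of real forms $\alpha_1,\alpha_2,\rho_1,\rho_2$ and complex forms $\beta,u,v,w$. Omitting wedge signs,
$$
\begin{aligned}
d\alpha_1&=d\alpha_2=0, & d\beta&=(\alpha_2+i\phi)\beta,\\
d\rho_1&=2\alpha_1\rho_1, & du&=(-\alpha_1-\alpha_2+i\psi)u,\\
d\rho_2&=2\alpha_2\rho_2+2i\beta\bar\beta, & dv&=(\alpha_1-\alpha_2+i\psi)v-2\rho_1u,\\
&& dw&=(-\alpha_1+i\phi+i\psi)w+2\beta u .
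\end{aligned}
$$
Here $\phi,\psi\in\operatorname{span}_{\mathbb R}(\alpha_1,\alpha_2)$ record the arguments of the units.

Let $J_\pm$ have the $(1,0)$-forms
$$\alpha_2+i\rho_2,\quad\beta,\quad w,\quad\alpha_1\pm i\rho_1,\quad u\pm iv,\quad\bar u\pm i\bar v .$$
Their differentials have no $(0,2)$-part, so $J_\pm$ are integrable. Put $\Omega=u\bar v+\bar uv$ and
$$\omega_\pm=\alpha_2\rho_2+i\beta\bar\beta+iw\bar w\pm(\alpha_1\rho_1+\Omega).$$
These are the fundamental forms of one metric. One finds
$$d\omega_\pm=-2i\alpha_1w\bar w+2i\Theta\mp2\alpha_2\Omega,\qquad\Theta=\beta u\bar w-\bar\beta\bar uw,$$
and hence
$$c_\pm=\pm2\big(\rho_2\Omega+i\rho_1w\bar w-i(\beta v\bar w-\bar\beta\bar vw)\big).$$
The differentials of the three terms in the outer bracket are
$$2i\beta\bar\beta\,\Omega,\qquad-2i\rho_1\Theta,\qquad2i\rho_1\Theta-2i\beta\bar\beta\,\Omega .$$
They sum to zero, so $c_+=-c_-$ is closed.
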